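\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Rp}{{\mathbb R^+}}
\newcommand{\Rd}{{\mathbb R^d}}
\newcommand{\N}{{\mathbb N}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cone}{\operatorname{cone}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newenvironment{proof}[1][Proof]{\par\noindent{\sc #1.}}{\hfill$\Box$\par\medskip}

\begin{document}

\title{Penalization of reflected diffusions in convex domains:\\
short proofs of convergence and of its rate}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give short proofs of S\l omi\'nski's theorems on the approximation of
reflected diffusions in a convex domain by penalized equations. For
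Lipschitz coefficients the $\LL^p$ error is
${\cal O}((\frac{\ln n}n)^{1/2})$ in a polyhedron and
${\cal O}((\frac{\ln n}n)^{1/4})$ in any convex domain. We derive both
rates from It\^o calculus and an elementary lemma on finite sets of
vectors, without quoting any estimate for the Skorokhod map or for moduli
of continuity. For measurable coefficients we obtain weak and strong
convergence from Krylov's inequality and the theorems of Egorov and Lusin.
\end{abstract}

\section{Introduction}

Let $D\subset\Rd$ be a nonempty open convex set, let $x_0\in\bar D$, and
let $\Pi$ be the projection onto $\bar D$. We compare the normally
reflected diffusion
\begin{equation}\label{sde}
X_t=x_0+\int_0^t\sigma(s,X_s)\,dW_s+\int_0^tb(s,X_s)\,ds+K_t,
\quad t\in\Rp,
\end{equation}
with given solutions of the penalized equations
\begin{equation}\label{pen}
X^n_t=x_0+\int_0^t\sigma_n(s,X^n_s)\,dW^n_s+\int_0^tb_n(s,X^n_s)\,ds
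-n\int_0^t(X^n_s-\Pi(X^n_s))\,ds.
\end{equation}
Here $W,W^n$ are $d$-dimensional Wiener processes. The coefficients are
Borel functions on $\Rp\times\Rd$, with values in the $d\times d$ matrices
and in $\Rd$ respectively, and
\begin{equation}\label{growth}
\|\sigma_n(t,x)\|^2+|b_n(t,x)|^2\le C_0(1+|x|^2)
\quad\mbox{for all }t,x,n.
\end{equation}

For Lipschitz coefficients this approximation goes back to Lions, Menaldi
and Sznitman \cite{lms} and Menaldi \cite{me}. S\l omi\'nski \cite{sl}
proved two main results about it. The first \cite[Theorem 3.1]{sl} gives
convergence in law and in probability for coefficients that may be
discontinuous and degenerate. The second \cite[Theorem 4.1]{sl} concerns
the case where $\sigma_n=\sigma$, $b_n=b$, $W^n=W$ and
\begin{equation}\label{lip}
\|\sigma(t,x)-\sigma(t,y)\|^2+|b(t,x)-b(t,y)|^2\le C_1|x-y|^2
\quad\mbox{for all }t,x,y.
\end{equation}
It bounds every $\LL^p$ norm of $\sup_{t\le T}|X^n_t-X_t|$ by
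$C(\frac{\ln n}n)^{1/2}$ if $D$ is a polyhedron, and by
$C(\frac{\ln n}n)^{1/4}$ in general. We reprove both results.

In \cite{sl} the distance from $X^n$ to $\bar D$ is estimated by induction
over time intervals of length $1/n$, with an auxiliary equation on each
interval. Ren and Wu \cite[Lemma 2.4]{rw} follow the same route in
nonconvex domains. The proof of the rates in \cite{sl} also imports
moment bounds from \cite{ls,s4}, the theorem of Fischer and Nappo
\cite{fn} on moduli of continuity, Tanaka's inequality \cite{ta}, and the
theorem of Dupuis and Ishii \cite{di} that the polyhedral Skorokhod map is
Lipschitz. For measurable coefficients, the passage to the limit is
referred to the arguments of Rozkosz and S\l omi\'nski \cite{rs}. Our
proofs need no time induction and quote none of these results.

Section 2 contains the estimates that use only (\ref{growth}). The
distance from $X^n$ to $\bar D$ is dominated by an Ornstein--Uhlenbeck
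type process; this comparison also appears in Darapaneni \cite{da}. We
divide the square of that process by a running bound for the coefficients
and apply It\^o's formula to the exponential. This gives the factor
$(\frac{\ln n}n)^{1/2}$ at once, even for unbounded coefficients. The
model for such a bound is the maximal inequality of Graversen and Peskir
\cite{gp}.

Section 3 treats measurable coefficients. Beyond textbook facts it uses
Krylov's inequality and the Yamada--Watanabe theorem, both stated there.
No smoothing of the coefficients and no estimate for the limit process is
needed.

Section 4 proves the rates and is independent of Section 3. In a general
domain one application of It\^o's formula suffices, as in
\cite[proof of Theorem 2.6]{rw}. For polyhedra we prove a short lemma of
linear algebra. Its Lyapunov function is adapted from the theory of
polyhedral hysteresis operators; see Krej\v c\'{\i} \cite{kr} and
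Krej\v c\'{\i} and Vladimirov \cite{kv}.

We write $\Rp=[0,\infty)$, $U^*_t=\sup_{s\le t}|U_s|$, and $|K|_t$ for the
variation of $K$ on $[0,t]$. The symbols $\|\cdot\|$ and $\|\cdot\|_p$
stand for the Hilbert--Schmidt norm and the $\LL^p(P)$ norm, and
$\sigma^\top$ is the transpose of $\sigma$. Spaces of continuous paths
carry the topology of locally uniform convergence. Constants $c,C$ may
change from line to line but never depend on $n$.

\section{General estimates}

For $x\in\partial D$ let ${\cal N}_x$ be the set of unit vectors $\theta$
with $\ip{x-z}{\theta}\le0$ for all $z\in\bar D$. A pair $(X,K)$ of
continuous processes solves the Skorokhod problem for $Y=X-K$ if $X$ is
$\bar D$-valued, $K$ has locally bounded variation, and
$K_t=\int_0^t\theta_s\,d|K|_s$ with $X_s\in\partial D$ and
$\theta_s\in{\cal N}_{X_s}$ for $d|K|$-a.e.\ $s$. Since $|\theta_s|=1$,
the last requirement is equivalent to
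\begin{equation}\label{mono}
\ip{X_s-z}{\theta_s}\le0\quad\mbox{for all }z\in\bar D,
\qquad d|K|\mbox{-a.e.}
\end{equation}
A solution of (\ref{sde}) is an adapted pair $(X,K)$ of this kind that
satisfies the equation. For the penalized equation put
\[
K^n_t=-n\int_0^t(X^n_s-\Pi(X^n_s))\,ds,\qquad Y^n=X^n-K^n,\qquad
\rho^n=\dist(X^n,\bar D).
\]
The direction of $dK^n$ is
$\theta^n=(\Pi(X^n)-X^n)/\rho^n\in{\cal N}_{\Pi(X^n)}$. As
$\ip{X^n-z}{\theta^n}=\ip{\Pi(X^n)-z}{\theta^n}-\rho^n$, the pair
$(X^n,K^n)$ also satisfies (\ref{mono}).

\begin{theorem}\label{gen}
Assume (\ref{growth}), and let $p\ge1$, $T>0$.
\begin{enumerate}
\item[{\bf(i)}] $\|\sup_{t\le T}|X^n_t|+|K^n|_T\|_p\le C$. The same bound
holds for solutions $(X,K)$ of (\ref{sde}) if $\sigma,b$ obey
(\ref{growth}).
\item[{\bf(ii)}] $\|\sup_{t\le T}\rho^n_t\|_p\le C(\frac{\ln n}n)^{1/2}$
for $n\ge2$.
\item[{\bf(iii)}] $\{(X^n,K^n)\}$ is tight in $C(\Rp,\R^{2d})$, and each
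weak limit point $(X,K)$ solves the Skorokhod problem for $X-K$.
\end{enumerate}
\end{theorem}

Part (iii) is not needed for the rates. The following standard form of
Gronwall's lemma will be used three times.

\begin{lemma}\label{gron}
Let $v\ge0$ be a continuous adapted process with $v_0$ nonrandom, and let
$I=\int_0^\cdot\alpha_s\,dW_s+\int_0^\cdot\beta_s\,ds$ be a scalar or
$\Rd$-valued It\^o process with $\|\alpha\|+|\beta|\le cv$. If
$v_t\le\xi+cI^*_t$ on $[0,T]$ for some random variable $\xi\ge0$, then
$\|v^*_T\|_p\le C\|\xi\|_p$ for $p\ge2$, where $C=C(c,p,T,d)$.
\end{lemma}
\begin{proof}
For $R>v_0$ let $\tau=\inf\{t:v_t\ge R\}$ and
$\varphi(t)=E(v^*_{t\wedge\tau})^p\le R^p$. The
Burkholder--Davis--Gundy and H\"older inequalities give
$\varphi(t)\le CE\xi^p+C\int_0^t\varphi(s)\,ds$. Apply Gronwall's lemma
and let $R\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{gen}]
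While $n$ is fixed we omit it as an index, and we write $\sigma,b$ for the
coefficients evaluated at $(t,X_t)$.

(i) We use the familiar interior ball argument (cf.\ \cite{me,ls}). Let
$D$ contain a closed ball with centre $a$ and radius $r>0$. Taking
$z=a-r\theta_s$ in (\ref{mono}) gives $\ip{X-a}{dK}\le-r\,d|K|$. By
It\^o's formula, $v=1+|X-a|^2+2r|K|$ therefore satisfies
\[
v_t\le v_0+2\int_0^t\ip{X_s-a}{\sigma\,dW_s}
+\int_0^t\big(2\ip{X_s-a}{b}+\|\sigma\|^2\big)\,ds.
\]
Both integrands are bounded by $cv$, so Lemma \ref{gron} applies. We used
only (\ref{growth}) and (\ref{mono}), so this also covers (\ref{sde}).

(ii) Let $Z_t=\int_0^te^{-n(t-s)}\,dY_s$, so that $dZ=-nZ\,dt+dY$. Then
$U=X-Z$ solves $U'=n(\Pi(X)-U)$, whence
\[
U_t=e^{-nt}x_0+\int_0^tne^{-n(t-s)}\,\Pi(X_s)\,ds.
\]
This is an average of points of $\bar D$. Thus $U_t\in\bar D$ and
$\rho_t\le|Z_t|$.

Now put
\[
G_t=4C_0\big(1+(X^*_t)^2\big),\qquad \eta_t=\frac{n|Z_t|^2}{G_t},\qquad
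M_t=\int_0^t\frac{2n}{G_s}\ip{Z_s}{\sigma\,dW_s}.
\]
The process $G$ is continuous and nondecreasing,
$\|\sigma\|^2+|b|^2\le G/4$, and $2\ip Zb\le n|Z|^2+|b|^2$. Hence
\[
d\eta\le\frac nG\big(-2n|Z|^2+2\ip Zb+\|\sigma\|^2\big)\,dt+dM
\le n\big(\tfrac14-\eta\big)\,dt+dM,
\]
and $d[M]\le n\eta\,dt$. Since $e^x(1-2x)\le1$ for $x\ge0$, It\^o's
formula yields
\[
de^{\eta}\le ne^\eta\big(\tfrac14-\tfrac\eta2\big)\,dt+e^\eta\,dM
\le n\,dt+e^\eta\,dM.
\]
So on $[0,T]$ the process $e^\eta$ lies below the local martingale
$1+nT+\int_0^\cdot e^\eta\,dM$, which is therefore a positive
supermartingale. By the maximal inequality,
\[
P\big(\eta^*_T\ge\ln(1+nT)+x\big)\le e^{-x},\qquad x\ge0.
\]
Thus $\|\eta^*_T\|_p\le C\ln n$ for $n\ge2$. By Schwarz's inequality and
(i),
\[
\|\rho^*_T\|_p\le\|Z^*_T\|_p
\le\Big(\frac{\|G_T\|_p\,\|\eta^*_T\|_p}{n}\Big)^{1/2}
\le C\Big(\frac{\ln n}n\Big)^{1/2}.
\]

(iii) By (i), $E|Y^n_t-Y^n_s|^4\le C|t-s|^2$ for $s,t\le T$, so $\{Y^n\}$
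is tight. Let $\omega_\delta$ denote the modulus of continuity on
$[0,T]$. We argue as in \cite[Lemma 2.2]{ta}. Fix $s$ and set
\[
w_t=X_s-\Pi(X_s)+K_t-K_s=X_t-\Pi(X_s)-(Y_t-Y_s).
\]
For $s\le t\le(s+\delta)\wedge T$, (\ref{mono}) with $z=\Pi(X_s)$ gives
\[
|w_t|^2=\rho_s^2+2\int_s^t\ip{w_u}{dK_u}
\le\rho_s^2+2\omega_\delta(Y)|K|_T.
\]
Hence $\omega_\delta(K)\le2\rho^*_T+(2\omega_\delta(Y)|K|_T)^{1/2}$. By
(i) and (ii), $\{K^n\}$ is tight, and so is $\{(X^n,K^n)\}$.

By Skorokhod's representation we may assume that $(X^n,K^n)\to(X,K)$
a.s.\ along a subsequence. Then $X$ is $\bar D$-valued by (ii). By (i)
and Fatou's lemma, for almost every path $|K^n|_T$ is bounded along a
further subsequence. So $|K|_T<\infty$, and Helly's theorem gives, along
that subsequence,
\[
\int_s^t\ip{X_u-z}{dK_u}=\lim\int_s^t\ip{X^n_u-z}{dK^n_u}\le0,
\qquad s\le t\le T,\ z\in\bar D.
\]
Letting $z$ run through a countable dense subset of $\bar D$, we obtain
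(\ref{mono}).
\end{proof}

\section{Convergence to weak and strong solutions}

Write $f_n=(\sigma_n,b_n)$, $f=(\sigma,b)$ and
$\Delta_n=\det\sigma_n\sigma_n^\top$. Condition (H) of \cite{rs,sl} asks
for closed sets $H_1\subset H\subset\Rp\times\Rd$ with the following
properties.
\begin{itemize}
\item[(H1)] For each $\eps>0$ the functions $1/\Delta_n$ are uniformly
integrable on bounded subsets of
$H^c(\eps)=\{\zeta\notin H:\dist(\zeta,H_1)>\eps\}$.
\item[(H2)] $f_n\to f$ Lebesgue-a.e.\ outside $H$.
\item[(H3)] $f_n(t,x_n)\to f(t,x)$ whenever $x_n\to x$ and either
$(t,x)\in H_1$ or all the points $(t,x_n)$ lie in $H$.
\end{itemize}
Here $\dist(\zeta,\emptyset)=\infty$. In (H1) it is understood that
$1/\Delta_n$ is defined, that is, $\Delta_n>0$ outside $H$; see Remark
\ref{pos}.

\begin{theorem}\label{conv}
Assume (\ref{growth}) and (H).
\begin{enumerate}
\item[{\bf(i)}] If (\ref{sde}) has a weak solution $X$ that is unique in
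law, then $X^n\to X$ in law in $C(\Rp,\Rd)$.
\item[{\bf(ii)}] If $W^n\to W$ in probability in $C(\Rp,\Rd)$ and
pathwise uniqueness holds for (\ref{sde}), then $X^n\to X$ in probability
in $C(\Rp,\Rd)$, where $X$ is the unique strong solution driven by $W$.
\end{enumerate}
\end{theorem}

We use two classical results. The first is Krylov's inequality
(\cite[Lemma 5.1]{k1}; see also \cite[Lemma 4.1]{k2}). Let
$U=x_0+\int_0^\cdot\alpha_s\,dW_s+A$ be $\Rd$-valued, where $A$ is
continuous, adapted and of locally bounded variation, with $A_0=0$. Then
for all Borel $g\ge0$,
\begin{equation}\label{kry}
E\int_0^T(\det\alpha_t\alpha_t^\top)^{1/(d+1)}g(t,U_t)\,dt
\le C\|g\|_{\LL^{d+1}(\Rp\times\Rd)},
\end{equation}
where $C$ depends only on $d$ and on upper bounds for $E|A|_T$ and
$E\int_0^T\|\alpha_t\|^2dt$.

The second is the Yamada--Watanabe theorem, in the general form of
\cite[Theorem 1.5 and Section 2]{ku}. If (\ref{sde}) has a weak solution
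and is pathwise unique, then there is a Borel map $\Phi$ of $C(\Rp,\Rd)$
into itself such that every weak solution satisfies $X=\Phi(W)$ a.s., and
$\Phi(W)$ is a strong solution for every Wiener process $W$.

\medskip
\begin{proof}[Proof of Theorem \ref{conv}]
(i) By Theorem \ref{gen}(iii), $\{(X^n,K^n,W^n)\}$ is tight. It suffices
to show that each limit point $(X,K,W)$ is a weak solution of
(\ref{sde}), and we do this without using uniqueness. By Skorokhod's
representation we may assume a.s.\ convergence along the subsequence.

Fix $T$. On $[0,T]\times\Omega$ put
\[
\mu=dt\otimes P,\qquad\zeta^n=(t,X^n_t),\qquad\zeta=(t,X_t),\qquad
e_n=|f_n(\zeta^n)-f(\zeta)|\wedge1.
\]
We claim that
\begin{equation}\label{coef}
f_n(\zeta^n)\to f(\zeta)\quad\mbox{in }\LL^2(\mu).
\end{equation}
By Theorem \ref{gen}(i), $f_n(\zeta^n)$ is bounded in every $\LL^p(\mu)$,
so it is enough to prove that $\int e_n\,d\mu\to0$.

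Fix $\eps>0$ and let $B=\{(t,x)\in H^c(\eps):t\le T,\ |x|<1/\eps\}$. For
Borel $J\subset B$, apply (\ref{kry}) to $X^n$ and
$g={\bf1}_J\Delta_n^{-1/(d+1)}$. By Theorem \ref{gen}(i) the constant is
uniform in $n$, and
\[
\mu(\zeta^n\in J)\le C\Big(\int_J\Delta_n^{-1}\,dt\,dx\Big)^{1/(d+1)}.
\]
By (H1) this is at most $\eps$ for all $n$ once $J$ has small enough
Lebesgue measure. So (H2) and the theorems of Egorov and Lusin provide a
compact $F\subset B$ such that
\[
f|_F\mbox{ is continuous},\qquad f_n\to f\mbox{ uniformly on }F,\qquad
\sup_n\mu(\zeta^n\in B\setminus F)\le\eps.
\]
Let $\Gamma_\eps=\{0<\dist(\zeta,H_1)\le\eps\}\cup\{|X_t|\ge1/\eps\}$. At
each point outside $\Gamma_\eps$ at which $\zeta^n\to\zeta$, we have
\[
e_n{\bf1}_{\{\zeta^n\notin B\setminus F\}}\to0.
\]
Indeed, if $\zeta\in H_1$ this follows from (H3). Otherwise
$\zeta^n\in H\cup B$ for large $n$, so only the indices with
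$\zeta^n\in H$ or $\zeta^n\in F$ matter. If there are infinitely many of
the first kind, then $\zeta\in H$, and $e_n\to0$ along them by (H3)
(replace the other terms of the sequence by $\zeta$). If there are
infinitely many of the second kind, then $\zeta\in F$, and $e_n\to0$
along them by the choice of $F$.

Consequently $\limsup_n\int e_n\,d\mu\le\eps+\mu(\Gamma_\eps)$. Since
$\Gamma_\eps\downarrow\emptyset$ as $\eps\downarrow0$, this proves
(\ref{coef}).

Let $M^n=X^n-K^n-x_0-\int_0^\cdot b_n(s,X^n_s)\,ds$, and define $M$ in the
same way from $X,K,b$. Then $(M^n,W^n)$ is a martingale with matrix
brackets
\[
[M^n]_t=\int_0^t\sigma_n\sigma_n^\top(s,X^n_s)\,ds,\quad
[M^n,W^n]_t=\int_0^t\sigma_n(s,X^n_s)\,ds,\quad [W^n]_t=t\,{\rm Id}.
\]
By (\ref{coef}) and the moment bounds, $(M^n_t,W^n_t)\to(M_t,W_t)$ in
$\LL^2$ and the brackets converge in $\LL^1$. Test the martingale
identities against bounded continuous functions of the past of
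$(X^n,K^n,W^n)$ and pass to the limit. It follows that $(M,W)$ is a
martingale in the filtration of $(X,K,W)$, with brackets given by the
same formulas without the index $n$. Hence $W$ is a Wiener process in
this filtration, and $M-\int_0^\cdot\sigma(s,X_s)\,dW_s$ has zero
bracket, so it vanishes. Together with Theorem \ref{gen}(iii), this shows
that $(X,K,W)$ is a weak solution.

(ii) We have just produced a weak solution, so the map $\Phi$ exists, and
every limit point of $(X^n,W^n)$ has the law of $(\Phi(W),W)$. As
$W^n-W\to0$ in probability, $(X^n,W)\to(\Phi(W),W)$ in law. Let $\varrho$
be a metric for $C(\Rp,\Rd)$ and let $\eps>0$. By Lusin's theorem, the
restriction of $\Phi$ to some closed set $F$ with $P(W\notin F)\le\eps$
is continuous. The set $\{(x,w):w\in F,\ \varrho(x,\Phi(w))\ge\eps\}$ is
closed and is null for the limit law. The portmanteau theorem gives
$\limsup_nP(\varrho(X^n,\Phi(W))\ge\eps)\le\eps$, which proves (ii).
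\end{proof}

\begin{remark}\label{pos}{\rm
The convention $\Delta_n>0$ outside $H$ is implicit in inequality (3.2)
of \cite{sl}. The theorem would be false if positivity were required only
a.e. Take $D=(-1,1)$, $x_0=0$, $H=\emptyset$, $b_n=b=0$, $\sigma=1$ and
$\sigma_n={\bf1}_{\{x\ne0\}}$. Then $X^n\equiv0$ solves (\ref{pen}),
while $X$ is a reflected Brownian motion.}
\end{remark}

\section{Rates of convergence for Lipschitz coefficients}

From now on $\sigma_n=\sigma$, $b_n=b$ and $W^n=W$. Under (\ref{growth})
and (\ref{lip}), equation (\ref{sde}) has a unique strong solution
$(X,K)$ (Tanaka \cite{ta}). We put $Y=X-K$.

\begin{theorem}\label{rate}
Assume (\ref{growth}) and (\ref{lip}). For all $p\ge1$ and $T>0$ there is
a constant $C$ such that, for $n\ge2$,
\begin{enumerate}
\item[{\bf(i)}] if $D$ is a convex polyhedron, then
\[
\big\|\sup_{t\le T}|X^n_t-X_t|\big\|_p\le C\Big(\frac{\ln n}n\Big)^{1/2};
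\]
\item[{\bf(ii)}] if $D$ is any convex domain, then
\[
\big\|\sup_{t\le T}|X^n_t-X_t|\big\|_p\le C\Big(\frac{\ln n}n\Big)^{1/4}.
\]
\end{enumerate}
\end{theorem}

The value $n=1$ is excluded only because $\ln1=0$. For part (i) we need
the next lemma, in which $\cone$ denotes the set of nonnegative linear
combinations and $\cone\emptyset=\{0\}$.

\begin{lemma}\label{poly}
For each finite set $S$ of unit vectors in $\Rd$ there is a constant
$C_S$ with the following property. If $\eps>0$, $h_0=0$ and
\begin{equation}\label{step}
h_j-h_{j-1}\in\cone\{\nu\in S:\ip\nu{h_j}\le\eps\},\qquad j=1,\dots,m,
\end{equation}
then $|h_m|\le C_S\eps$.
\end{lemma}
\begin{proof}
By scaling, let $\eps=1$. Let $L$ range over the finitely many subspaces
spanned by subsets of $S$, including $\{0\}$, and let $Q_L$ be the
orthogonal projection onto $L^\perp$. Choose $\gamma\in(0,1]$ such that
$|Q_L\nu|\ge\gamma$ whenever $\nu\in S\setminus L$. Put
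$\kappa=3/\gamma$ and
\[
V(h)=\max_L\big(|Q_Lh|^2+\kappa^{2\dim L}\big).
\]
Fix $j$, let $L$ attain the maximum at $h_j$, and set $k=\dim L$ and
$q=Q_Lh_j$. We claim that $\ip\nu q\le0$ for every $\nu\in S$ with
$\ip\nu{h_j}\le1$. This is clear if $\nu\in L$, so let $\nu\notin L$.
Comparing $L$ with $\{0\}$ gives
$|h_j-q|^2=|h_j|^2-|q|^2\le\kappa^{2k}$, and hence
\[
\ip\nu q\le1+\kappa^k\le2\kappa^k.
\]
For $L'=L+\R\nu$ we have
$|Q_{L'}h_j|^2=|q|^2-\ip\nu q^2/|Q_L\nu|^2$, so comparing $L$ with $L'$
gives
\[
\ip\nu q^2\ge\gamma^2(\kappa^2-1)\kappa^{2k}\ge8\kappa^{2k}.
\]
These two bounds force $\ip\nu q<0$, which proves the claim.

By (\ref{step}) we now have $\ip q{h_j-h_{j-1}}\le0$. Therefore
\[
V(h_{j-1})\ge|Q_Lh_{j-1}|^2+\kappa^{2k}
\ge|q|^2-2\ip q{h_j-h_{j-1}}+\kappa^{2k}\ge V(h_j).
\]
Thus $|h_m|^2\le V(h_m)\le V(0)\le\kappa^{2d}$, and we can take
$C_S=\kappa^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rate}]
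We may assume $p\ge2$. Fix $n$ and write $\rho=\rho^n$ and $R=X^n-X$.

(i) Let $\bar D=\{x:\ip{\nu_i}x\ge c_i,\ i=1,\dots,l\}$ with $|\nu_i|=1$,
and let $S=\{\pm\nu_1,\dots,\pm\nu_l\}$. Call $i$ active at $x\in\bar D$
if $\ip{\nu_i}x=c_i$. By Farkas' lemma,
${\cal N}_x\subset\cone\{\nu_i:i\mbox{ is active at }x\}$.

Fix a path and a time $t\le T$, and put $h=K^n-K$ and
$\delta=\rho^*_T+(Y^n-Y)^*_t$. For $s\le t$ the vector $h_s$ is within
distance $\delta$ of $\Pi(X^n_s)-X_s$. Since $\Pi(X^n_s)$ and $X_s$ lie in
$\bar D$,
\[
\ip{\nu_i}{h_s}\le\delta\ \mbox{ if $i$ is active at }\Pi(X^n_s),\qquad
\ip{-\nu_i}{h_s}\le\delta\ \mbox{ if $i$ is active at }X_s.
\]
So the directions of both $dK^n_s$ and $-dK_s$ lie in
$\cone\{\nu\in S:\ip\nu{h_s}\le\delta\}$.

Given $\eps>\delta$, partition $[0,t]$ into intervals on which $h$
oscillates by at most $\eps-\delta$. On each interval these directions
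lie in the closed convex cone $\cone\{\nu\in S:\ip\nu{h_u}\le\eps\}$,
where $u$ is the right endpoint. Hence the values of $h$ at the partition
points satisfy (\ref{step}). Lemma \ref{poly}, with
$\eps\downarrow\delta$, gives $|h_t|\le C_S\delta$. As $R=h+Y^n-Y$,
\[
|R_t|\le(C_S+1)\big(\rho^*_T+(Y^n-Y)^*_t\big),\qquad t\le T.
\]
By (\ref{lip}), Lemma \ref{gron} applies with $v=|R|$ and $I=Y^n-Y$. Thus
$\|R^*_T\|_p\le C\|\rho^*_T\|_p$, and Theorem \ref{gen}(ii) gives (i).

(ii) Use (\ref{mono}) for $(X^n,K^n)$ with $z=X_s$, and for $(X,K)$ with
$z=\Pi(X^n_s)$. This gives
\[
\ip R{dK^n}\le0,\qquad
-\ip R{dK}\le\ip{\Pi(X^n)-X^n}{dK}\le\rho\,d|K|.
\]
By It\^o's formula, $|R_t|^2\le2\rho^*_T|K|_T+I_t$ for $t\le T$, where
\[
I_t=2\int_0^t\ip{R_s}{d(Y^n-Y)_s}
+\int_0^t\|\sigma(s,X^n_s)-\sigma(s,X_s)\|^2\,ds.
\]
By (\ref{lip}), Lemma \ref{gron} applies with $v=|R|^2$. With Schwarz's
inequality and Theorem \ref{gen}(i),(ii) we conclude that
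\[
\|R^*_T\|_{2p}^2\le C\,\|\rho^*_T\|_{2p}\,\big\||K|_T\big\|_{2p}
\le C\Big(\frac{\ln n}n\Big)^{1/2},
\]
which implies (ii).
\end{proof}

\begin{remark}{\rm
Lemma \ref{poly} takes the place of the theorem of Dupuis and Ishii
\cite{di} in the proof in \cite{sl}. Maximizing squared projections with
offsets that depend on the dimension is not our idea (see \cite{kr,kv}).
With the condition in (\ref{step}) imposed at the end of each step, the
monotonicity of $V$ is a single convexity inequality, and nothing has to
be differentiated. The lemma is a relative of the boundedness theorem for
the perceptron \cite{bl}.}
\end{remark}

{\small
\begin{thebibliography}{99}
\bibitem{bl} H. D. Block, S. A. Levin, On the boundedness of an iterative
procedure for solving a system of linear inequalities, {\em Proc. Amer.
Math. Soc.} {\bf 26} (1970), 229--235.
\bibitem{da} N. Darapaneni, Zero temperature versus long time for
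diffusions driven by metric projections onto convex sets,
arXiv:2610.35145 (2026).
\bibitem{di} P. Dupuis, H. Ishii, On Lipschitz continuity of the solution
mapping to the Skorokhod problem, with applications, {\em Stochastics
Stochastics Rep.} {\bf 35} (1991), 31--62.
\bibitem{fn} M. Fischer, G. Nappo, On the moments of the modulus of
continuity of It\^o processes, {\em Stoch. Anal. Appl.} {\bf 28} (2010),
103--122.
\bibitem{gp} S. E. Graversen, G. Peskir, Maximal inequalities for the
Ornstein--Uhlenbeck process, {\em Proc. Amer. Math. Soc.} {\bf 128}
(2000), 3035--3041.
\bibitem{kr} P. Krej\v c\'{\i}, Evolution variational inequalities and
multidimensional hysteresis operators, in: {\em Nonlinear Differential
Equations}, Res. Notes Math. {\bf 404}, Chapman \& Hall/CRC, 1999,
47--110.
\bibitem{kv} P. Krej\v c\'{\i}, A. Vladimirov, Lipschitz continuity of
polyhedral Skorokhod maps, {\em Z. Anal. Anwendungen} {\bf 20} (2001),
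817--844.
\bibitem{k1} N. V. Krylov, On estimates of the maximum of a solution of a
parabolic equation and estimates of the distribution of a semimartingale,
{\em Math. USSR-Sb.} {\bf 58} (1987), 207--221.
\bibitem{k2} N. V. Krylov, On time inhomogeneous stochastic It\^o
equations with drift in $L_{d+1}$, arXiv:2005.08831 (2020).
\bibitem{ku} T. G. Kurtz, Weak and strong solutions of general stochastic
models, {\em Electron. Commun. Probab.} {\bf 19} (2014), no. 58.
\bibitem{ls} W. \L aukajtys, L. S\l omi\'nski, Penalization methods for
reflecting stochastic differential equations with jumps, {\em Stoch.
Stoch. Rep.} {\bf 75} (2003), 275--293.
\bibitem{lms} P. L. Lions, J. L. Menaldi, A. S. Sznitman, Construction de
processus de diffusion r\'efl\'echis par p\'enalisation du domaine,
{\em C. R. Acad. Sci. Paris S\'er. I Math.} {\bf 292} (1981), 559--562.
\bibitem{me} J. L. Menaldi, Stochastic variational inequality for
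reflected diffusion, {\em Indiana Univ. Math. J.} {\bf 32} (1983),
733--744.
\bibitem{rw} J. Ren, J. Wu, Penalization of reflected SDEs and Neumann
problems of HJB equations, arXiv:1604.01978 (2016).
\bibitem{rs} A. Rozkosz, L. S\l omi\'nski, On stability and existence of
solutions of SDEs with reflection at the boundary, {\em Stochastic
Process. Appl.} {\bf 68} (1997), 285--302.
\bibitem{s4} L. S\l omi\'nski, Euler's approximations of solutions of
SDEs with reflecting boundary, {\em Stochastic Process. Appl.} {\bf 94}
(2001), 317--337.
\bibitem{sl} L. S\l omi\'nski, Weak and strong approximations of
reflected diffusions via penalization methods, {\em Stochastic Process.
Appl.} {\bf 123} (2013), 752--763; arXiv:1206.7063.
\bibitem{ta} H. Tanaka, Stochastic differential equations with reflecting
boundary condition in convex regions, {\em Hiroshima Math. J.} {\bf 9}
(1979), 163--177.
\end{thebibliography}
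}
\end{document}
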